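\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\op}[1]{\textnormal{\textsf{#1}}}
\newcommand{\minedge}{\operatorname{minedge}}
\newcommand{\bridge}{\operatorname{bridge}}

\title{Simpler Dynamic Bridge-Finding, in $\Oo(\log^2 n)$ Amortized Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Holm, Rotenberg, and Thorup [SODA 2018] on fully dynamic bridge finding. Our deterministic structure uses linear space and finds bridges in $\Oo(\log n/\log\log n)$ worst-case time. Its amortized update time is $\Oo(\log^2 n)$, which improves their bound by a factor of $(\log\log n)^2$.

Earlier structures represent, for each cluster of a top tree, a counter for every \emph{pair} of levels. We observe that when a deletion uncovers a path at some level, the search for covering edges has already promoted everything of that level that hangs from the path. Three exact counters per level therefore suffice. Search trees of vectors, approximate counting, and large base clusters are no longer needed.
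\end{abstract}

\section{Introduction}

A \emph{bridge} is an edge whose removal disconnects its endpoints. Two connected vertices are \emph{$2$-edge connected} if no bridge separates them. In a \emph{fully dynamic} graph the $n$ vertices are fixed, edges are inserted and deleted, and $m$ denotes the current number of edges. A single update can create or destroy $\Omega(n)$ bridges, so a fast data structure has to keep track of them implicitly.

Frederickson's structure~\cite{Fre97}, combined with sparsification~\cite{EGIN97}, maintains $2$-edge connectivity in $\Oo(\sqrt n)$ time per update. Henzinger and King~\cite{HK97} reached polylogarithmic amortized time with randomization. Holm, de Lichtenberg, and Thorup~\cite{HLT01} obtained $\Oo(\log^4 n)$ deterministically, and Thorup~\cite{Tho00} reduced this to $\Oo(\log^3 n\log\log n)$ by approximate counting. The best amortized bound we know of is $\Oo(\log^2 n(\log\log n)^2)$, due to Holm, Rotenberg, and Thorup~\cite{HRT18}. Holm, Nadara, Rotenberg, and Soko{\l}owski~\cite{HNRS25} later matched it for biconnectivity, building on the same counting methods. Recently, Meierhans, Probst Gutenberg, and Yeh~\cite{MPY26} obtained polylogarithmic worst-case update time with randomization.

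For comparison, plain connectivity can be maintained deterministically in $\Oo(\log^2 n/\log\log n)$ amortized time~\cite{Wul13}. With polylogarithmic update time, queries require $\Omega(\log n/\log\log n)$ time~\cite{PD06}.

\subsection{Our results}

\begin{theorem}\label{thm:main}
On a word RAM with words of $\Omega(\log n)$ bits, a dynamic multigraph can be maintained deterministically in $\Oo(m+n)$ space, starting from the edgeless graph, with the following operations.
\begin{itemize}
\item Insert or delete an edge, in $\Oo(\log^2 n)$ amortized time.
\item Return a bridge in the component of a vertex $v$, or a bridge separating two connected vertices $u$ and $v$, or report that there is none, in $\Oo(\log n/\log\log n)$ worst-case time.
\item Return the size of the component of $v$ in $\Oo(\log n/\log\log n)$ worst-case time, and the size of its $2$-edge connected component in $\Oo(\log n)$ worst-case time.
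\end{itemize}
\end{theorem}

This implies the main theorem of~\cite{HRT18}, in which the bounds for updates and for $2$-edge connected component sizes have an extra factor of $(\log\log n)^2$. Initialization takes $\Oo(n)$ time. The only outside result we use is the general theorem on maintaining top trees~\cite{AHLT05}.

\subsection{Applications}

Algorithms that use dynamic bridge finding as a subroutine inherit the improvement. For example, the test of Gabow, Kaplan, and Tarjan~\cite{GKT01} for a unique perfect matching makes $\Oo(m+n)$ updates and queries, and so runs in $\Oo((m+n)\log^2 n)$ time.

\subsection{Techniques}

As in~\cite{HLT01}, we keep a spanning forest and give each non-tree edge one of $\Oo(\log n)$ levels. Searches are paid for by promoting edges to higher levels. To decide whether a promotion is allowed, we need the size of a component of tree edges covered at level at least $j$.

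The hard step is a deletion, which uncovers a whole tree path lazily. Afterwards, a vertex belongs to a level-$j$ component if it can be reached by edges of some higher level $i$ \emph{along} the path, followed by edges of level at least $j$ \emph{off} the path. This is why~\cite{HLT01} stores a matrix of counters indexed by $(i,j)$, and much of~\cite{HRT18} is devoted to manipulating that matrix quickly.

We search first and uncover afterwards, one level at a time. When a stretch of the path is uncovered at level $j$, the search has promoted all level-$j$ edges attached to it, except at its last vertex. Along that stretch, the components of level $j$ then \emph{are} the components of level $j+1$. Their sizes are already known, and we record this by clearing a bit in a mask. Moreover, each step of the algorithm now changes a single level, so it takes constant time per cluster with exact counters.

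\paragraph{What is borrowed.}
Levels, promotions, the search from both ends, the exchange of a tree edge, and lazy path updates come from~\cite{HLT01}. Lowering a deleted edge one level at a time comes from~\cite{HNRS25}. Their \op{UniformUncover} has a precondition similar in spirit to that of our \op{Lower}, which they use to split classes of edges around a vertex. Their transient expose is also a precedent for working on a path without restructuring the top tree. Packing several layers of a top tree into a word to speed up queries comes from~\cite{HRT18}. Short counters for small pieces are a standard device of succinct data structures~\cite{Jac89}. To our knowledge, the elimination of the counter matrix is new.

\subsection{Article outline}

Section~\ref{sec:reduction} reduces Theorem~\ref{thm:main} to operations on a forest. Section~\ref{sec:top} recalls top trees, and Section~\ref{sec:structure} uses them to implement the operations. Section~\ref{sec:fast} speeds up the queries, and Section~\ref{sec:space} bounds the space.

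\section{Reduction to operations on dynamic trees}\label{sec:reduction}

We ignore loops, assume $n\ge4$, and put $L=\lfloor\log_2 n\rfloor$. We maintain a spanning forest $T$, and write $u\cdots v$ for the path from $u$ to $v$ in $T$. A non-tree edge $uv$ \emph{covers} the edges of $u\cdots v$. The \emph{projection} of a vertex onto a path in its tree is the nearest vertex of that path.

Each non-tree edge has a \emph{level} in $\{0,\dots,L-1\}$, and its endpoints are \emph{$j$-marked} if this level is $j$. Each tree edge $e$ has a \emph{value} $c(e)\in\{-1,\dots,L-1\}$. For $0\le j\le L$, let $T_j$ be the forest with all $n$ vertices and the tree edges of value at least $j$. Its trees are the \emph{$j$-blocks}. The invariants are those of~\cite{HLT01}:
\begin{itemize}
\item[(I1)] $c(e)$ is the largest level of an edge covering $e$, or $-1$ if there is none.
\item[(I2)] Every $j$-block has at most $n/2^j$ vertices.
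\end{itemize}
By (I1), the bridges are the tree edges of value $-1$, and the $0$-blocks give the $2$-edge connected components.

For connected $u$ and $v$, let $Z_j(u,v)$ be the set of vertices whose path to their projection onto $u\cdots v$ lies in $T_j$. This is the $j$-block we would get by adding $u\cdots v$ to $T_j$. We need the following operations on a forest with values and marks.
\begin{enumerate}
\item $\op{Link}(e,i)$ adds the edge $e$ with value $i$, and $\op{Cut}(e)$ removes it.
\item $\op{Value}(e)$ returns $c(e)$.
\item $\op{Mark}(x,j)$ and $\op{Unmark}(x,j)$ set and clear the $j$-mark of $x$.
\item $\op{Size}(u,v,j)$ returns $|Z_j(u,v)|$.
\item $\op{First}(u,v,j)$ returns a $j$-marked vertex of $Z_j(u,v)$ whose projection onto $u\cdots v$ is nearest to $u$, together with that projection. It returns nil if there is no such vertex.
\item $\op{Raise}(u,v,j)$, for $j<L$, changes each value $j-1$ on $u\cdots v$ to $j$. It requires all values on this path to be at least $j-1$.
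\item $\op{Lower}(u,v,j)$, for $j<L$, changes each value $j$ on $u\cdots v$ to $j-1$. It requires $u\cdots v\subseteq T_j$, and also the following:
\begin{equation}\tag{$*$}
\parbox{0.78\linewidth}{every vertex of $Z_j(u,v)$ that does not project to $v$ lies in $Z_{j+1}(u,v)$ and is not $j$-marked.}
\end{equation}
\item $\op{Tree}(v)$ returns an identifier of the tree containing $v$, its number of vertices, and one of its edges of value $-1$, if there is one.
\item $\op{PathBridge}(u,v)$ returns an edge of value $-1$ on $u\cdots v$, if there is one.
\end{enumerate}

\begin{lemma}\label{lem:reduction}
Starting from the edgeless graph, (I1) and (I2) can be maintained with at most one \op{Link} and one \op{Cut} per update, and an amortized $\Oo(\log n)$ other operations. The remaining work takes $\Oo(\log^2 n)$ amortized time and $\Oo(m+n)$ space.
\end{lemma}

\begin{lemma}\label{lem:forest}
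The operations can be supported deterministically in $\Oo(n)$ space. In the worst case, \op{Link} and \op{Cut} take $\Oo(\log^2 n)$ time, operations 2--7 take $\Oo(\log n)$ time, and \op{Tree} and \op{PathBridge} take $\Oo(\log n/\log\log n)$ time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two lemmas give the update time and the space. Each query is a single call to $\op{Tree}(v)$, $\op{PathBridge}(u,v)$, or $\op{Size}(v,v,0)$.
\end{proof}

We now prove Lemma~\ref{lem:reduction}. Lemma~\ref{lem:forest} is proved in Sections~\ref{sec:structure}--\ref{sec:space}.

\subsection{Insertions and promotions}

Each vertex groups its non-tree edges into doubly linked lists by level, and keeps a list of the nonempty groups. This takes $\Oo(m+n)$ space. An edge of a given level at a given vertex can be found, added, or removed in $\Oo(\log n)$ time. We keep the marks in step with these lists.

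To insert $e=vw$, we call $\op{Link}(e,-1)$ if $v$ and $w$ are in different trees. Otherwise we give $e$ level $0$ and call $\op{Raise}(v,w,0)$.

An edge $xy$ of level $j$ is \emph{promotable} if $\op{Size}(x,y,j+1)\le n/2^{j+1}$. To \emph{promote} it, we move it to level $j+1$ and call $\op{Raise}(x,y,j+1)$. This preserves both invariants and does not change $T_j$. No edge reaches level $L$, because $n/2^L<2$.

\subsection{Sweeping a path}

During a deletion, we keep the deleted edge as a \emph{ghost}. This is a non-tree edge that has a level and counts in (I1), but marks no vertex and is never promoted. The other non-tree edges are \emph{real}.

\begin{lemma}\label{lem:sweep}
Suppose that (I1) and (I2) hold, that $j<L$, and that $P=v\cdots w$ lies in a $j$-block $K$. By promoting edges of level $j$, with $\Oo(1)$ operations per promotion and $\Oo(1)$ further operations, we can find vertices $p,q$ with $v,p,q,w$ in this order on $P$ (possibly coinciding), and a set $F$ of at most two real edges of level $j$, such that afterwards
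\begin{itemize}
\item[(a)] every $j$-marked vertex of $K$ projects into the subpath $p\cdots q$ of $P$, and
\item[(b)] every edge of value $j$ on $p\cdots q$ is covered by an edge of $F$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $K=Z_j(v,w)$. We repeatedly call $\op{First}(v,w,j)$, take a level-$j$ edge at the returned vertex, and promote it if it is promotable. If $K$ runs out of $j$-marked vertices, we return $p=q=w$ and $F=\emptyset$. Otherwise we stop at an unpromotable edge $f$, and let $p$ be the projection returned by the last call.

We then do the same from $w$. Promotions only enlarge $T_{j+1}$, so $f$ stays unpromotable. Hence this scan also stops, at an unpromotable edge $g$ and a projection $q$ on $p\cdots w$. Claim (a) follows from the definition of \op{First}. Put $F=\{f,g\}$.

Suppose that an edge $e$ of value $j$ on $p\cdots q$ is covered by neither $f=xy$ nor $g=x'y'$. Then $f$ lies on $v$'s side of $e$, and $g$ lies on $w$'s side. Since $e\notin T_{j+1}$, the sets $Z_{j+1}(x,y)$ and $Z_{j+1}(x',y')$ are disjoint. Both are contained in $K$ by (I1), and each has more than $n/2^{j+1}$ vertices. This contradicts (I2).
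\end{proof}

We call this procedure $\op{Sweep}(v,w,j)$.

\subsection{Deletions}

\begin{algorithmic}[1]
\Function{Delete}{$e=vw$}
  \If{$e$ is a non-tree edge}
    \State let $i$ be its level, and remove it from the lists
  \ElsIf{$\op{Value}(e)=-1$}
    \State $\op{Cut}(e)$ and \Return
  \Else
    \Repeat
      \State $i\gets\op{Value}(e)$; \ $(p,q,F)\gets\op{Sweep}(v,w,i)$
    \Until{$\op{Value}(e)=i$}
    \State $\op{Cut}(e)$, and choose $f\in F$ whose endpoints are now in different trees
    \State remove $f$ from the lists, and call $\op{Link}(f,i)$
  \EndIf
  \For{$j=i,i-1,\dots,0$} \Comment{$e$ is a ghost of level $j$}
    \State $(p,q,F)\gets\op{Sweep}(v,w,j)$
    \State $\op{Lower}(v,p,j)$; \ $\op{Lower}(w,q,j)$
  \EndFor
\EndFunction
\end{algorithmic}

\paragraph{Exchanging a tree edge.}
Cutting a bridge clearly preserves the invariants, so let $e$ be a covered tree edge. Sweeps never decrease $c(e)$, so the repeat loop ends after at most $L$ rounds. At that point some edge of level $i=c(e)$ covers $e$, and its endpoints project to $v$ and $w$. By (a), $p=v$ and $q=w$. By (b), some $f\in F$ covers $e$, so the required edge $f$ exists.

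We claim that the invariants hold after the exchange, with $e$ as a ghost of level $i$. Let $G_j$ consist of $T$ and the non-tree edges of level at least $j$. Invariant (I1) says that, for each $j\ge0$, the edges of $T_j$ are the tree edges that are not bridges of $G_j$. The $j$-blocks then give the $2$-edge connected components of $G_j$. For $j\le i$, the exchange does not change the graph $G_j$, in which $f$ is not a bridge. For $j>i$, no edge of level at least $j$ covered $e$, so these edges keep their tree paths, which avoid $f$. This proves the claim.

\paragraph{Lowering the ghost.}
Suppose that the invariants hold with the ghost at level $j$. Then $P=v\cdots w$ lies in a $j$-block $K$, so Lemma~\ref{lem:sweep} applies. The following check of $(*)$ is the observation on which the paper rests.

Let $x\in Z_j(v,p)$ project to a vertex $y\ne p$ of $v\cdots p$. Then $x\in K$, and its projection onto $P$ is also $y$, which is outside $p\cdots q$. By (a), $x$ is not $j$-marked. Suppose that an edge $e'$ of $x\cdots y$ has value $j$. By (I1), an edge of level $j$ covers $e'$. This edge is real, because $e'$ is not on $P$. Its endpoint on $x$'s side of $e'$ is a $j$-marked vertex of $K$ that projects to $y$, contradicting (a). Hence $x\in Z_{j+1}(v,p)$, and $\op{Lower}(v,p,j)$ is legal. The call $\op{Lower}(w,q,j)$ is legal by symmetry, since the first call changes only edges of $v\cdots p$.

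Now move the ghost to level $j-1$. This can affect (I1) only at edges of $P$ that had value $j$ after the sweep. Those on $p\cdots q$ are still covered at level $j$, by (b). By (a), the others are covered by no real edge of level $j$. Their correct value is therefore $j-1$, which is the value they received. Blocks have only shrunk, so (I2) holds too. A ghost of level $-1$ has no effect on (I1), so the deletion is complete after the round $j=0$.

\paragraph{Analysis.}
A deletion makes at most $2L$ sweeps, and so uses $\Oo(L)$ operations apart from those charged to promotions. Levels of real edges never decrease, and an edge that enters $T$ stays there until it is deleted. Each inserted edge is therefore promoted fewer than $L$ times. This proves Lemma~\ref{lem:reduction}.

\section{Top trees}\label{sec:top}

We attach one \emph{label} to each vertex. A label behaves like an edge with a single endpoint. A \emph{boundary vertex} of a connected set $C$ of edges and labels is a vertex of $C$ that is incident to an edge or label outside $C$. The vertex of a single label always counts as its boundary vertex. We call $C$ a \emph{cluster} if it has at most two boundary vertices.

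If there are two, then $C$ is a \emph{path cluster}, and $\pi(C)$ is the path between them. Otherwise $C$ is a \emph{point cluster}, and $\pi(C)$ is its boundary vertex, if any. Every single edge is a path cluster.

A \emph{levelled top tree} for a tree of $T$ is a rooted tree of clusters whose root is the whole tree. Its leaves are the single edges and labels, and have height $0$. A cluster of height $h>0$ is the disjoint union of one or two children of height $h-1$. Two siblings share exactly one vertex. A cluster with one child is a copy of that child, and we omit this trivial case from formulas.

\begin{theorem}[Alstrup, Holm, de Lichtenberg, Thorup~{\cite[Section~5]{AHLT05}}, with base clusters of size $1$]\label{thm:top}
For some constant $\varepsilon>0$, levelled top trees for a dynamic forest can be maintained in linear space so that a top tree with $s$ leaves has height $\Oo(\log s)$ and has $\Oo(1+s/(1+\varepsilon)^h)$ clusters of height $h$. A link or cut first removes clusters top-down and then creates clusters bottom-up, $\Oo(1)$ of them at each height. These changes are identified in $\Oo(\log n)$ time. All other clusters keep their contents and their boundary vertices.
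\end{theorem}

We use two immediate consequences of the definitions. If $C$ is a path cluster with children $A$ and $B$, then $\pi(C)=\pi(A)\cup\pi(B)$. If $D$ is a descendant of $C$ and $\pi(C)$ contains an edge of $D$, then $\pi(C)\cap D=\pi(D)$.

Only \op{Link} and \op{Cut} will change the shape of the top trees.

\section{A structure with three counters per level}\label{sec:structure}

Let $V(C)$ be the set of vertices whose labels are in the cluster $C$. For $0\le j\le L$ and a boundary vertex $a$ of $C$, define
\begin{align*}
S_j(C)&=\{x\in V(C) : \text{the path from $x$ to $\pi(C)$ lies in $T_j$}\},\\
R_j(C,a)&=\{x\in V(C) : x\cdots a\subseteq T_j\}.
\end{align*}
A cluster without boundary vertices needs neither set. The \emph{summary} of $S_j(C)$ or $R_j(C,a)$ consists of its size and a flag telling whether it contains a $j$-marked vertex.

Let $\mu(C)$ be the least value on $\pi(C)$, or $L$ for a point cluster. For $j\le\mu(C)$ we have $R_j(C,a)=S_j(C)$. Suppose that $C$ has children $A$ and $B$ sharing the vertex $z$, and that $a$ lies in $A$. Then
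\begin{align}
R_j(C,a)&=\begin{cases}R_j(A,a)\cup R_j(B,z)&\text{if $a=z$ or $\mu(A)\ge j$,}\\ R_j(A,a)&\text{otherwise,}\end{cases}\label{eq:R}\\
S_j(C)&=\begin{cases}S_j(A)\cup S_j(B)&\text{if $C$ is a path cluster,}\\ R_j(C,a)&\text{otherwise.}\end{cases}\label{eq:S}
\end{align}
The unions are disjoint, so each summary is computed in constant time from those of the children.

We call a path cluster $C$ \emph{$j$-bare} if $S_j(C)=S_{j+1}(C)$ and this set has no $j$-marked vertex. This property does not depend on the values on $\pi(C)$. By~\eqref{eq:S} and the inclusion $S_{j+1}\subseteq S_j$, it is inherited by those children of $C$ that are path clusters.

\paragraph{Lazy values.}
For $-1\le d\le t<L$, the \emph{reset} $(t,d)$ maps all values up to $t$ to $d$, and fixes the larger ones. Resets are monotone. Applying $(t,d)$ and then $(t',d')$ gives the reset $(\max\{t,t'\},d')$ if $d\le t'$, and the reset $(t,d)$ otherwise.

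Each path cluster $C$ carries a \emph{pending reset} $(\tau(C),\mu(C))$. The \emph{view} of a leaf edge gives that edge the value stored as its $\mu$. The view of any other cluster combines the views of its children and then applies its pending reset, if it has one, on $\pi(C)$. The view of a root is the true assignment $c$, and so the view of $C$ can differ from $c$ only on $\pi(C)$. Everything stored at $C$, including $\mu(C)$, refers to the view of $C$.

\paragraph{The data.}
Each cluster $C$ stores $|V(C)|$, $\mu(C)$, and the summary of $S_j(C)$ for every $j$. It also stores an edge $\bridge(C)$ of value $-1$ in $C\setminus\pi(C)$, if there is one. A path cluster further stores $\tau(C)$, an edge $\minedge(C)$ of value $\mu(C)$ on $\pi(C)$, an array of summaries for each boundary vertex, and a bit mask $M(C)\subseteq\{0,\dots,L\}$ that contains $L$. It satisfies two conditions.
\begin{itemize}
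\item[(C1)] Let $j>\mu(C)$ and let $a$ be a boundary vertex. If $j\in M(C)$, then entry $j$ of the array for $a$ is the summary of $R_j(C,a)$. If $j\notin M(C)$, then $R_j(C,a)=R_{j+1}(C,a)$ and this set has no $j$-marked vertex.
\item[(C2)] $C$ is $j$-bare whenever $\mu(C)<j\le\tau(C)$.
\end{itemize}
We can read the summary of any $R_j(C,a)$ in constant time. If $j\le\mu(C)$, we use $S_j(C)$. Otherwise we find the least $j'\ge j$ in $M(C)$, using a table indexed by the at most $2n$ possible masks. We take the size from entry $j'$. The flag is that of the entry if $j'=j$, and is false if $j'>j$.

\begin{lemma}\label{lem:apply}
Suppose that the path cluster $C$ is $j$-bare for all $j$ with $d<j\le t$. Then the reset $(t,d)$ can be applied on $\pi(C)$, in the view of $C$, in constant time and preserving (C1) and (C2).
\end{lemma}

\begin{proof}
If $\mu(C)>t$, there is nothing to do. Otherwise set
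\[
\tau(C)\gets\max\{\tau(C),t\},\qquad \mu(C)\gets d,\qquad M(C)\gets M(C)\setminus\{0,\dots,t\}.
\]
By the composition rule, this is the correct pending reset. By monotonicity, $\minedge(C)$ still has the least value, which is now $d$. The sets $S_j(C)$ and the edge $\bridge(C)$ do not depend on the values on $\pi(C)$.

For $j>t$, both conditions held before, and the reset does not change $T_j$ or $T_{j+1}$. For $d<j\le t$, condition (C2) is our assumption. To check (C1), note that $x\in R_j(C,a)$ exactly when $x\in S_j(C)$ and the part of $\pi(C)$ from $a$ to the projection of $x$ lies in $T_j$. We have $S_j(C)=S_{j+1}(C)$, and no edge of $\pi(C)$ has value $j$ any more. Hence $R_j(C,a)=R_{j+1}(C,a)$. This is a subset of $S_j(C)$, so it has no $j$-marked vertex.
\end{proof}

To \emph{open} a non-leaf path cluster $C$, we apply its pending reset to those children that are path clusters, and set $\tau(C)\gets\mu(C)$. Lemma~\ref{lem:apply} allows this, by (C2) and the inheritance of bareness. The view of $C$ stays the same, and its pending reset now has no effect. Opening a point cluster does nothing. We always open clusters top-down, so the children of an opened cluster see the true values.

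\paragraph{Link and Cut.}
We open each cluster just before Theorem~\ref{thm:top} removes it. A leaf that is removed and created again keeps its value or its marks. For each new cluster $C$ we compute all summaries by~\eqref{eq:R} and~\eqref{eq:S}. In a leaf the sets are trivial: they are $\{x\}$ for the label of $x$, and empty for an edge.

If $C$ is a new non-leaf path cluster, we take $\mu(C)$ and $\minedge(C)$ from a child of least $\mu$. Every new path cluster gets $\tau(C)=\mu(C)$ and a full mask. The candidates for $\bridge(C)$ are $\bridge(A)$ and $\bridge(B)$ and, if $C$ is a point cluster, the $\minedge$ of a child with $\mu=-1$. Each of the $\Oo(\log n)$ new clusters takes $\Oo(L)$ time.

\paragraph{The skeleton.}
Operations 2--7 begin by opening all proper ancestors of the leaves named in the call, where a vertex names its label. This is all that \op{Value} needs.

The \emph{frontier} consists of the maximal unopened clusters. There are $\Oo(\log n)$ of them, and they partition the edges and labels of the tree. Replace each path cluster of the frontier by an edge between its boundary vertices, and each point cluster by its boundary vertex. The result is a tree, the \emph{skeleton}, which we can build in $\Oo(\log n)$ time. The arguments $u$ and $v$ are vertices of the skeleton. If $X_1,\dots,X_r$ are the clusters on the skeleton path from $u$ to $v$, then $u\cdots v$ is the concatenation of $\pi(X_1),\dots,\pi(X_r)$.

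\paragraph{Size and First.}
The set $Z_j(u,v)$ is the disjoint union of two kinds of \emph{pieces}:
\begin{itemize}
\item the sets $S_j(X_1),\dots,S_j(X_r)$;
\item the set $R_j(X,a)$ for every other frontier cluster $X$ whose boundary vertex $a$ nearest to $u\cdots v$ is joined to that path by skeleton edges with $\mu\ge j$.
\end{itemize}
One traversal of the skeleton finds all pieces, and \op{Size} adds up their sizes.

All vertices of a piece $R_j(X,a)$ have the same projection as $a$. We list the pieces from $u$ to $v$, placing $S_j(X_i)$ between the pieces of the second kind that project to the two ends of $\pi(X_i)$. Projections never move towards $u$ from one piece to the next, so the first flagged piece contains an answer to \op{First}. If no piece is flagged, the answer is nil.

We open the cluster of that piece and split the piece by~\eqref{eq:R} or~\eqref{eq:S}. Here the set $S_j$ of a point child counts as a piece of the second kind. We order the at most two parts by the same rule, and continue with the first flagged one. After $\Oo(\log n)$ steps we reach a label. Its piece is of the second kind, so we also know its projection.

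\paragraph{Mark, Unmark, Raise, and Lower.}
\op{Mark} and \op{Unmark} change one flag in a label. \op{Raise} applies the reset $(j,j)$ to $X_1,\dots,X_r$, for which Lemma~\ref{lem:apply} assumes nothing.

For \op{Lower} with $u\ne v$, we first keep opening the last cluster of the skeleton path, replacing it by its children, until it is a single edge. This takes $\Oo(\log n)$ steps. That edge contains no label, so it is $j$-bare. Every other cluster $X$ on the skeleton path has $v\notin\pi(X)$, so it is $j$-bare by $(*)$. We may therefore apply the reset $(j,j-1)$ to all of them.

It remains to repair the opened clusters, bottom-up. By the preconditions, each of the four operations changes only the forest $T_j$ or a $j$-mark. In each opened cluster we recompute $\mu$, $\minedge$, and $\bridge$, and set $\tau=\mu$, which makes (C2) vacuous. We also recompute the summaries with indices $j$ and (if $j>0$) $j-1$, and add these indices to the mask. For any other index $i$, the summary of $S_i$ and condition (C1) depend only on $T_i$, $T_{i+1}$, and the $i$-marks. None of these has changed. The repair thus takes constant time per cluster.

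\paragraph{Analysis.}
\op{Link} and \op{Cut} take $\Oo(L\log n)=\Oo(\log^2 n)$ time. Operations 2--7 spend constant time on each of $\Oo(\log n)$ clusters.

\paragraph{Comparison to previous algorithms.}
The sizes $|R_j(C,a)|$ correspond to the diagonal of the matrix in~\cite{HLT01}. In~\cite{HRT18}, that matrix is represented by search trees of vectors of approximate counters, which are split and concatenated when clusters merge and restored when they separate. The entries off the diagonal serve to recompute the diagonal after a path is uncovered. Lemma~\ref{lem:apply} does this with three assignments.

\section{Faster queries}\label{sec:fast}

\op{Tree} only has to find the root $C$ above the label of $v$, and return $C$, $|V(C)|$, and $\bridge(C)$. We describe a read-only recursion for \op{PathBridge}, and then speed up both queries by table lookup.

\paragraph{The recursion.}
A \emph{terminal} of $C$ is either a boundary vertex of $C$, or the label of $u$ or $v$ if it lies in $C$. A label stands for its vertex. The call $\op{Search}(C,x,y,\rho)$ looks for an edge of value $-1$ between the terminals $x$ and $y$. Here $\rho$ is the reset that takes the view of $C$ to the true values on $\pi(C)$. We start at the root, with the two labels and the identity reset $(-1,-1)$.
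\begin{enumerate}
\item Suppose that $C$ is a leaf or that both terminals are boundary vertices. Then the path between them is trivial or equals $\pi(C)$. In the latter case, we report $C$ if $\rho(\mu(C))=-1$.
\item Otherwise, let $\rho'$ be the pending reset of $C$ followed by $\rho$ if $C$ is a path cluster, and the identity if it is not. If $x$ and $y$ are terminals of the same child, we recurse on that child with $\rho'$. If not, they are terminals of children $A$ and $B$ sharing a vertex $z$, and we call $\op{Search}(A,x,z,\rho')$ and $\op{Search}(B,z,y,\rho')$.
\end{enumerate}
The paths tested in step~1 partition the edges of $u\cdots v$. If some $C$ is reported, then $\minedge(C)$ is an answer. If none is, there is no answer. Each cluster receives at most one call, and step~2 is executed only at ancestors of the two labels.

\paragraph{The data.}
Let $k=\lceil\frac12\log_2\log_2 n\rceil$. A \emph{head} is a non-leaf cluster that is a root or whose height is a multiple of $k$. Its \emph{patch} consists of itself and its descendants down to the next smaller height that is a multiple of $k$. A patch has $\Oo(2^k)=\Oo(\sqrt{\log n})$ clusters, and the \emph{position} of each is the sequence of child choices leading to it. Every non-root cluster stores a pointer to the nearest head strictly above it, and its position in that patch.

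Each head stores a \emph{code} with one slot per position. The slot of a cluster holds $\mu$, $\tau$, and $\Oo(1)$ bits telling which children it has and which boundary vertices of it and its children coincide. A code has $\Oo(\sqrt{\log n}\log\log n)=o(\log n)$ bits.

A cluster lies in at most two patches, so a change of $\mu$ or $\tau$ is copied to the codes in constant time. During \op{Link} and \op{Cut} we suspend this copying. Afterwards we rebuild the codes and pointers for the $\Oo(\log n)$ heads that were created, were modified, or became roots. This takes $\Oo(\log^{3/2} n)$ time. Thus the bounds of Section~\ref{sec:structure} are unaffected.

\paragraph{Analysis.}
Following head pointers from a label reaches the root in $\Oo(\log n/k)$ steps, which settles \op{Tree}. For \op{PathBridge}, we do this from both labels. In each patch on the way, we record the positions of the bottom clusters that contain the labels.

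The run of \op{Search} inside a patch is determined by the code, these at most two positions, the reset $\rho$, and the choice of $x$ and $y$ among the at most four terminals of the head. Together these take $o(\log n)$ bits. The outcome is either the position of a reported cluster, or at most two calls to be continued at the recorded bottom clusters. Calls at all other bottom clusters end in step~1.

We tabulate the outcomes at initialization, in $n^{o(1)}$ time and space. Each of the $\Oo(\log n/k)$ patches then takes constant time. At the first report we walk to the reported cluster, in at most $k$ steps, and return its $\minedge$. The total time is $\Oo(\log n/\log\log n)$.

\section{Saving space}\label{sec:space}

Apart from its at most three arrays of summaries, a cluster uses $\Oo(1)$ words. A cluster of height $h$ has at most $2^h$ leaves, so each of its summaries fits in $h+2$ bits. We store the arrays with entries of exactly this width. They then occupy $\Oo((h+1)L)$ bits, which is $\Oo(h+1)$ words, and an entry can still be read or written in constant time.

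By Theorem~\ref{thm:top}, a top tree with $s$ leaves reaches height $h$ only if $s=2^{\Omega(h)}$. Its number of clusters of height $h$ is therefore $\Oo(s/\beta^h)$, for some constant $\beta>1$. The forest has fewer than $2n$ leaves in total, so it has $\Oo(n/\beta^h)$ clusters of height $h$. This holds at all times, so we can allocate a fixed pool of records for each height in advance. The total number of words is
\[
\sum_{h\ge0}\Oo\bigl((h+1)\,n/\beta^h\bigr)=\Oo(n).
\]
The two tables also take $\Oo(n)$ space. The initial clusters are $n$ labels with identical $\Oo(1)$-word arrays, so initialization takes $\Oo(n)$ time. This completes the proof of Lemma~\ref{lem:forest}, and hence of Theorem~\ref{thm:main}.

\end{document}
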